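\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ol}{\overline}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title[Local connectivity of Floyd boundaries]{Local connectivity of Floyd boundaries of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Floyd boundary of a one-ended finitely presented group without infinite torsion subgroups is a Peano continuum. No relative hyperbolicity or geometric finiteness is assumed. The proof pushes a local separation of the boundary to infinity in the Cayley graph.
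\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1991, M.~Bestvina and G.~Mess showed that the boundary of a one-ended hyperbolic group is locally connected provided it has no cut point \cite{BM}. Cut points were later ruled out by the work of Bowditch, Levitt and Swarup \cite{Bo1,Le,Sw}. The outcome is the following classical result. A \emph{continuum} is a compact connected metrizable space, and a \emph{Peano continuum} is a locally connected one.

\begin{theorem}\label{thm:hyp}
The Gromov boundary of a one-ended hyperbolic group is a Peano continuum.
\end{theorem}

A boundary that makes sense for every finitely generated group had been introduced by Floyd in 1980 \cite{Fl}. It depends on a generating set and on a scaling function. It is connected when the group is one-ended, and for a hyperbolic group and a suitable function it is the Gromov boundary. To our knowledge, whether a connected Floyd boundary is locally connected has remained open. We answer this question for finitely presented groups, under a restriction on torsion.

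\begin{theorem}\label{thm:main}
Let $G$ be a one-ended finitely presented group with no infinite torsion subgroup. Then every Floyd boundary of $G$ is a Peano continuum.
\end{theorem}

The restriction holds for all virtually torsion-free groups. We do not know whether it, or finite presentability, can be dropped.

Theorem~\ref{thm:main} will be deduced from a statement about finitely generated groups, which needs some definitions. Fix a finite symmetric generating set $S$ of $G$, and let $|g|$ be the word length. A \emph{Floyd function} is a summable function $f:\{0,1,2,\dots\}\to(0,\infty)$ such that, for some $\lambda\in(0,1)$ and all $n$,
\[
\lambda f(n)\le f(n+1)\le f(n).
\]
Give the edge $\{g,gs\}$ of the Cayley graph the length $f(\min(|g|,|gs|))$, and let $\delta$ be the resulting path distance on $G$. The completion $\ol G$ of $(G,\delta)$ is compact, and
\[
Z=\ol G\setminus G
\]
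is the \emph{Floyd boundary}. Left translations extend to homeomorphisms of $\ol G$. An element of infinite order is \emph{parabolic} if it fixes exactly one point of $Z$, and this point is then called parabolic too.

A point $p$ of a continuum \emph{separates} $a$ from $b$ if the complement of $p$ is the union of two disjoint open sets, one containing $a$ and the other $b$. Such a $p$ is a \emph{cut point}. The set $I(a,b)$ of points separating $a$ from $b$ is linearly ordered, with $p<p'$ if $p$ separates $a$ from $p'$. A \emph{dense chain} is a subset of some $I(a,b)$ that is order isomorphic to $\mathbb Q$.

\begin{theorem}\label{thm:fg}
Let $Z$ be a Floyd boundary of a one-ended finitely generated group $G$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $Z$ has no cut point;
\item[(b)] $Z$ has no dense chain, and $G$ has no infinite torsion subgroup.
\end{itemize}
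Then $Z$ is a Peano continuum. Moreover, its cut points are parabolic, they form finitely many orbits, and any two of them are separated by only finitely many points.
\end{theorem}

A theorem of Bowditch \cite{Bo2}, which rests on the Rips machine, will show that the groups of Theorem~\ref{thm:main} satisfy (b). In particular, our argument is not an independent proof of Theorem~\ref{thm:hyp}.

The closest earlier result concerns relatively hyperbolic groups. It was obtained by Bowditch under restrictions on the peripheral subgroups \cite{Bo2,Bo3}, and in general by Dasgupta and Hruska.

\begin{theorem}[\cite{DH}]\label{thm:dh}
If the Bowditch boundary of a relatively hyperbolic group is connected, then it is locally connected.
\end{theorem}

The Bowditch boundary of a finitely generated relatively hyperbolic group is a continuous image of a Floyd boundary \cite{Ge}; the fibres are described in \cite{GP}. So Theorem~\ref{thm:main} implies Theorem~\ref{thm:dh} for the groups to which it applies, whereas Theorem~\ref{thm:dh} needs no assumption on presentations or torsion. Olshanskii, Osin and Sapir asked whether a non-trivial Floyd boundary forces relative hyperbolicity \cite{OOS}. Nothing below depends on the answer.

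The same question is classical for limit sets. Connected limit sets of finitely generated Kleinian groups in dimension three are locally connected by a theorem of Mj \cite{Mj}, after earlier work of Anderson and Maskit \cite{AM}. Theorem~\ref{thm:main} gives a criterion valid in every dimension and rank. Let $\sigma_1\ge\sigma_2\ge\cdots$ denote the singular values of an invertible matrix $A$. When $\sigma_1>\sigma_2$, let $U(A)\in\mathbb{RP}^{d-1}$ be the major axis of the image of the unit ball. The \emph{limit set} of $\rho:G\to \mathrm{GL}_d(\mathbb R)$ is the set of limits of sequences $U(\rho(g_n))$ with $|g_n|\to\infty$.

\begin{corollary}\label{cor:linear}
Let $G$ be one-ended and finitely presented, and let $\rho:G\to\mathrm{GL}_d(\mathbb R)$ be a representation. Suppose that there are $\kappa,\tau>0$ such that
\[
\frac{\sigma_1(\rho(g))}{\sigma_2(\rho(g))}\ge \kappa\,|g|^{1+\tau}\qquad\text{for all }g\in G.
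\]
Then the limit set of $\rho$ is a Peano continuum.
\end{corollary}

For a group of isometries of $\mathbb H^n$, the hypothesis says that $g$ moves a base point by at least $(1+\tau)\log|g|$ minus a constant. The use of such conditions to build boundary maps goes back to \cite{Fl}; see \cite{GGKW,Ts} for higher rank.

When there is no cut point, our proof follows the idea of Bestvina and Mess: a pair of nearby points is joined by a detour lying farther from the origin, and the construction is repeated. Three difficulties appear in general.
\begin{itemize}
\item Cut points do occur, for instance for the double of a cusped hyperbolic $3$-manifold along its cusp tori. No detour avoids them.
\item The action on $Z$ is not assumed to be geometrically finite, so there are no cusps to work in. A substitute is Proposition~\ref{prop:null}: for any parabolic point $u$, the points $g$ and $gu$ are close whenever $|g|$ is large.
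\item Until local connectivity is known, the pieces into which a cut point divides $Z$ need not be open, and a limit of cut points need not be a cut point. We take limits among subsets of $G$ instead.
\end{itemize}

Section~\ref{sec:floyd} contains the estimates on the Floyd metric. Section~\ref{sec:cut} shows that under (b) the cut points are arranged discretely. Section~\ref{sec:push} is the core of the argument and proves Theorem~\ref{thm:fg}. Dense chains are excluded in Section~\ref{sec:proof}, which completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:linear}.

\section{Estimates in the Floyd completion}\label{sec:floyd}

Throughout, $G$ is finitely generated and one-ended. Geodesics refer to the word metric, while distances and balls refer to $\delta$ unless stated otherwise. Put
\[
\Phi(n)=\sum_{k\ge n}f(k).
\]
Left translation by a generator is $\lambda^{-1}$-Lipschitz on $\ol G$. For fixed $h\in G$, we have $\delta(g,gh)\to0$ as $|g|\to\infty$.

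\subsection{Geodesics and the convergence property}

The material of this subsection is essentially due to Karlsson \cite{Ka}.

\begin{lemma}\label{lem:karlsson}
There is a non-increasing function $R:(0,\infty)\to\mathbb N$ such that every geodesic segment or ray of Floyd length at least $\eps$ contains a vertex $w$ with $|w|\le R(\eps)$.
\end{lemma}

\begin{proof}
Let $w$ be a vertex of the geodesic with least word length $m$. A vertex $j$ steps away from $w$ has word length at least $\max(m,j-m)\ge(m+j)/3$. The Floyd length is therefore at most $6\Phi(\lfloor m/3\rfloor)$, which tends to $0$ as $m\to\infty$.
\end{proof}

\begin{lemma}\label{lem:shadow}
For every $\eps>0$ there is $C(\eps)$ with the following property. If $x,h\in G$ and $\delta(h,x^{-1})\ge\eps$, then
\begin{align}
|xh|&\ge|x|+|h|-2R(\eps),\label{eq:height}\\
\delta(x,xh)&\le C(\eps)\,\Phi(|x|).\label{eq:near}
\end{align}
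If in addition $|xh|>|x|$, then
\begin{equation}\label{eq:drift}
\delta(x,xh)\le C(\eps)\big(\Phi(|x|)-\Phi(|xh|)\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $R=R(\eps)$. Apply Lemma~\ref{lem:karlsson} to a geodesic from $x^{-1}$ to $h$, and translate by $x$. We obtain a geodesic from $1$ to $xh$ with a vertex $w$ at word distance at most $R$ from $x$. This gives \eqref{eq:height}. Going from $x$ to $w$ and then along the geodesic, we find
\[
\delta(x,xh)\le 2R\lambda^{-R}f(|x|)+\sum_{|x|\le k<|xh|}f(k).
\]
So $C(\eps)=1+2R\lambda^{-R}$ works.
\end{proof}

By approximation, \eqref{eq:near} also holds for $h\in Z$, with the constant $C(\eps/2)$. Hence, if $g_n\to\xi\in Z$ and $g_n^{-1}\to\xi'$, then the maps $g_n$ converge to $\xi$ uniformly on compact subsets of $\ol G\setminus\{\xi'\}$. In other words, $G$ acts as a convergence group on $\ol G$, with limit set $Z$.

A \emph{boundary edge} of $V\subset G$ is an edge with exactly one endpoint in $V$. As $G$ is one-ended, an infinite set with infinite complement has infinitely many boundary edges. It follows that $Z$ is connected: if $Z$ were the disjoint union of non-empty closed sets $A$ and $A'$, then $\{g:\delta(g,A)<\delta(g,A')\}$ would violate this property.

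Our theorems are trivial if $Z$ is a point, so \emph{we assume from now on that $Z$ is infinite}. We use the following standard properties of non-elementary convergence groups \cite{Tu,Bo4}.

\begin{fact}\label{fact:conv}
\leavevmode
\begin{enumerate}
\item Every orbit in $Z$ is dense in $Z$.
\item An element $c$ of infinite order has fixed points $c^+,c^-\in Z$ such that $c^{\pm n}\to c^{\pm}$ uniformly on compact subsets of $\ol G\setminus\{c^\mp\}$. It has no other fixed point. It is parabolic if $c^+=c^-$, and is called \emph{loxodromic} otherwise.
\item An element of infinite order that shares a fixed point with a loxodromic element has the same fixed points as that element.
\end{enumerate}
\end{fact}

\subsection{Lines}

A \emph{line} from $a\in Z$ to $b\in Z$ is an edge path $(g_n)_{n\in\mathbb Z}$, not necessarily geodesic, with $g_n\to a$ as $n\to-\infty$ and $g_n\to b$ as $n\to+\infty$. A set $N\subset G$ \emph{accumulates only at} $z\in Z$ if $\ol N\cap Z\subset\{z\}$. The next lemma expresses the fact that $\delta$ is a path distance.

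\begin{lemma}\label{lem:lines}
\leavevmode
\begin{enumerate}
\item Distinct points $a,b\in Z$ are joined by a line of Floyd length less than $2\delta(a,b)$.
\item If a point of $Z$ lies in the closures of both $V\subset G$ and $G\setminus V$, then it is a limit of boundary edges of $V$.
\item Suppose that $N\subset G$ accumulates only at $z$, and that $a,b\in Z\setminus\{z\}$ are not separated by $z$. Then some line from $a$ to $b$ avoids $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two elements of $G$ at distance less than $r$ from $\xi\in Z$ are joined by a path of Floyd length less than $2r$. This path stays within $3r$ of $\xi$, which proves (2). Joining in this way the terms of a sequence that converges rapidly to $\xi$, we get rays of arbitrarily small Floyd length converging to $\xi$. This gives (1).

For (3), delete the vertices of $N$ from the Cayley graph. If $\xi\in Z\setminus\{z\}$, then $\xi\notin\ol N$. By the first observation, all elements of $G$ close enough to $\xi$ lie in a single component $X_\xi$ of the remaining graph. The map $\xi\mapsto X_\xi$ is locally constant on $Z\setminus\{z\}$, so $X_a=X_b$. Join, within this component, a short ray converging to $a$ to a short ray converging to $b$.
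\end{proof}

\subsection{Parabolic points}

By \eqref{eq:near}, a point $gu$ is close to $g$ when $|g|$ is large, unless $g^{-1}$ is close to $u$. For a parabolic point there is no exception.

\begin{proposition}\label{prop:null}
If $u\in Z$ is parabolic, then $\delta(g,gu)\to0$ as $|g|\to\infty$.
\end{proposition}

\begin{proof}
Let $c$ be a parabolic element fixing $u$. Take a limit of geodesics from $1$ to elements tending to $u$. This is a geodesic ray $\gamma$, and it converges to $u$ because $\delta(\gamma(k),u)\le\Phi(k)$.

Suppose that $|g_n|\to\infty$ and $\delta(g_n,g_nu)\ge2\eps$. The rays $g_n\gamma$ and $g_nc\gamma$ both converge to $g_nu$, and the distance between their initial points tends to $0$. For large $n$, both have Floyd length at least $\eps$. With $R=R(\eps)$, there are then $s,t$ such that
\[
|g_n\gamma(s)|\le R,\qquad |g_nc\gamma(t)|\le R.
\]
The number $s$ differs from $|g_n|$ by at most $R$, and $t$ differs from $|g_nc|$ by at most $R$. Hence $|s-t|\le2R+|c|$ and $|g_nc\gamma(s)|\le3R+|c|$. Consequently
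\[
g_ncg_n^{-1}=\big(g_nc\gamma(s)\big)\big(g_n\gamma(s)\big)^{-1}
\]
has word length at most $4R+|c|$.

Pass to a subsequence along which $g_ncg_n^{-1}$ is a constant $c'$ and $g_n\to\xi\in Z$. Then $c'g_n=g_nc\to\xi$, so $c'$ fixes $\xi$. But the only fixed point of $c'$ is $g_nu$. Thus $g_nu=\xi$ and $\delta(g_n,g_nu)\to0$, a contradiction.
\end{proof}

\section{Finiteness results for cut points}\label{sec:cut}

In this section we assume that hypothesis (b) of Theorem~\ref{thm:fg} holds and that $Z$ has a cut point. By Fact~\ref{fact:conv}, cut points are dense in $Z$. A pair of distinct points $(a,b)$ is \emph{inseparable} if $I(a,b)=\emptyset$. We shall establish the following.

\begin{proposition}\label{prop:cut}
There are finitely many orbits of cut points. If $u,u'$ are distinct cut points, then:
\begin{enumerate}
\item the set $I(u,u')$ is finite, and there is a sequence $u=v_0,\dots,v_m=u'$ in $I(u,u')\cup\{u,u'\}$ whose consecutive terms form inseparable pairs;
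\item there is a parabolic element $c$ fixing $u$ such that $u$ separates $u'$ neither from $cu'$ nor from $c^{-1}u'$.
\end{enumerate}
\end{proposition}

We call a sequence as in (1) a \emph{string} from $u$ to $u'$. The study of cut points through the order types of the sets $I(a,b)$ comes from Bowditch \cite{Bo1}.

\subsection{Branches}

For a cut point $p$ and $a\in Z\setminus\{p\}$, let $Q(p,a)$ be the set of points of $Z\setminus\{p\}$ that $p$ does not separate from $a$. We call it a \emph{branch at} $p$. The branches at $p$ partition $Z\setminus\{p\}$ and are closed in that space. Two subsets of a set are \emph{nested} if one contains the other, or they are disjoint, or their complements are disjoint.

\begin{lemma}\label{lem:branch}
\leavevmode
\begin{enumerate}
\item If $Q$ is a branch at $p$, then $\ol Q=Q\cup\{p\}$, and both $\ol Q$ and $Z\setminus Q$ are connected. In particular $Q$ determines $p$.
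\item Any two branches are nested.
\item If $Q_1\subsetneq Q_2\subsetneq Q_3$ are branches, then $\ol{Q_1}\subset\operatorname{int}Q_3$.
\item If $r\in I(a,b)$, then $I(a,r)\subset I(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the boundary bumping theorem \cite[Chapter~V]{Na}, every component of $Z\setminus\{p\}$ has $p$ in its closure. So adding $p$ to any union of components gives a connected set, and (1) follows. For distinct cut points $p,p'$, the connected set $Z\setminus Q(p,p')$ contains $p$ and avoids $p'$. Hence
\begin{equation}\label{eq:tree}
Z\setminus Q(p,p')\subset Q(p',p).
\end{equation}

(2) Let $Q,Q'$ be branches at $p\ne p'$, and use \eqref{eq:tree}. If $p'\in Q$ and $p\in Q'$, the complements are disjoint. If $p'\notin Q$, then $Q\subset Q(p',p)$, and the latter is equal to $Q'$ or disjoint from it. The case $p\notin Q'$ is symmetric.

(3) Let $Q_i$ be a branch at $p_i$. Then $p_1\ne p_2\ne p_3$, and taking closures gives $p_1\in Q_2$ and $p_2\in Q_3$. Also $p_3\notin Q_2$. So we can write $Z\setminus\{p_2\}=U\sqcup U'$ with $U,U'$ open, $p_1\in U$ and $p_3\in U'$. The connected sets $\ol{Q_1}$ and $Z\setminus Q_3$ avoid $p_2$, and therefore lie in $U$ and $U'$ respectively. Thus $\ol{Q_1}\subset U\subset Q_3$.

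(4) Let $r'\in I(a,r)$. Since $a\notin Q(r',r)$, \eqref{eq:tree} gives $a\in Q(r,r')$. Hence $b\notin Q(r,r')$, and \eqref{eq:tree} gives $b\in Q(r',r)$. So $r'$ separates $a$ from $b$.
\end{proof}

The order on $I(a,b)$ corresponds to inclusion of the branches $Q(p,a)$.

\subsection{From branches to subsets of the group}

Fix a set $T$ of three cut points. For $Y\subset Z$, put
\[
V(Y)=\{x\in G:\ \text{at least two points of }xT\text{ lie in }Y\}.
\]
This assignment is equivariant, and it respects inclusions and complements. So it sends nested sets to nested sets. If $Y$ has non-empty interior, then $V(Y)$ is infinite by the convergence property.

Give the set of all subsets of $G$ the product topology, and let $\LL$ be the closure of $\{V(Q):Q\text{ a branch}\}$. This is a compact $G$-invariant family. Its members are pairwise nested, since being nested is a closed condition. For $x,x'\in G$, the set
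\[
\LL(x,x')=\{V\in\LL:\ x\in V,\ x'\notin V\}
\]
is open and closed in $\LL$, and totally ordered by inclusion. If $V(Q)$ and $V(Q')$ both belong to $\LL(x,x')$, then $Q$ and $Q'$ meet, and so do their complements. Hence one of these branches contains the other.

\begin{lemma}\label{lem:fat}
For each cut point $a$, fix a partition of $Z\setminus\{a\}$ into non-empty open sets $U_a,U_a'$.
\begin{enumerate}
\item A branch that contains $a$ contains $U_a$ or $U_a'$.
\item Every $V\in\LL$ other than $\emptyset$ and $G$ has infinitely many boundary edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a branch at $p$ containing $a$. One of the connected sets $U_a\cup\{a\}$ and $U_a'\cup\{a\}$ avoids $p$, and so lies in $Q$. This is (1).

Consider the six infinite sets $V(U_a),V(U_a')$ with $a\in T$, and let $Q$ be any branch, at $p$ say. If $1\in V(Q)$, then $V(Q)$ contains one of the six sets by (1). If $1\notin V(Q)$, then some $a\in T$ lies in another branch at $p$, so $G\setminus V(Q)$ contains one of them. Both implications pass to the closure $\LL$. Translating, we see that every $V\in\LL\setminus\{\emptyset,G\}$ is infinite and has infinite complement. As $G$ is one-ended, (2) follows.
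\end{proof}

\begin{lemma}\label{lem:countable}
Each $\LL(x,x')$ is countable.
\end{lemma}

\begin{proof}
If $V(Q)\in\LL(x,x')$, then $Q=Q(p,a)$ with $p\in I(a,b)$, for some $a\in xT$ and $b\in x'T$. So it suffices to show, for fixed $a,b$, that the totally ordered family $\{V(Q(p,a)):p\in I(a,b)\}$ has countable closure.

Enumerate $G$ as $x_1,x_2,\dots$, and put $\mu(V)=\sum_{x_i\in V}2^{-i}$. On the closure of our family, which is again totally ordered, $\mu$ is continuous and strictly increasing. Let $J\subset[0,1]$ be the image of the family, and suppose that $\ol J$ is uncountable.

Write $s\ll t$ if the interval $(s,t)$ contains uncountably many points of $\ol J$. In this case some $y\in\ol J$ satisfies $s\ll y\ll t$, because an uncountable set of reals contains a two-sided condensation point. The same relations hold for all numbers near $y$, hence for some element of $J$. Starting from $-1\ll2$ and subdividing repeatedly, we obtain a subset of $J$ ordered like the dyadic rationals of $(0,1)$. It lifts to a dense chain in $I(a,b)$, contrary to (b).
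\end{proof}

\subsection{Discreteness}

\begin{lemma}\label{lem:shift}
Let $Q$ be a branch, and let $c$ be an element of infinite order with $cQ\subsetneq Q$. Then $V(Q)$ neither contains nor is contained in a $c$-invariant set $V\ne\emptyset,G$.
\end{lemma}

\begin{proof}
Let $Q$ be a branch at $p$. Then $cp\ne p$, and $c^2\ol Q\subset\operatorname{int}Q$ by Lemma~\ref{lem:branch}(3). The points $c^kp$, $k\ge2$, lie in $c^2\ol Q$, so $c^+\in\operatorname{int}Q$. The points $c^{-k}p$, $k\ge0$, lie outside $Q$, so $c^-\notin c^2\ol Q$. As $c^-$ is fixed by $c$, we get $c^-\notin\ol Q$.

Therefore, for any $x\in G$ and all large $k$, we have $c^kx\in V(Q)$ and $c^{-k}x\notin V(Q)$. Apply this to some $x\notin V$ and to some $x\in V$.
\end{proof}

\begin{lemma}\label{lem:finite}
The set $\KK=\bigcup_{s\in S}\LL(1,s)$ is finite.
\end{lemma}

\begin{proof}
The space $\KK$ is countable, compact, and open in $\LL$. Suppose that it is infinite. Its last non-empty Cantor--Bendixson derivative $\KK^{(\alpha)}=\KK\cap\LL^{(\alpha)}$ is then a finite set, and $\alpha\ge1$. Take $V\in\KK^{(\alpha)}$. If $x\in V$ is an endpoint of a boundary edge of $V$, then $x^{-1}V\in\KK^{(\alpha)}$, because $\LL^{(\alpha)}$ is $G$-invariant. There are infinitely many such $x$ by Lemma~\ref{lem:fat}. So the stabilizer of $V$ is infinite, and by (b) it contains an element $c$ of infinite order.

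Since $V$ is not isolated, it is the limit of pairwise distinct sets $V(Q_n)$. Then $V(cQ_n)\to V$ as well. Fix $x\in V$ and $x'\notin V$. After discarding finitely many terms, all the $V(Q_n)$ and $V(cQ_n)$ lie in $\LL(x,x')$. Thus $V(Q_n)$ is comparable with $V$, and the branches $Q_n$, $cQ_n$ are all comparable with each other.

Being distinct and comparable, the $Q_n$ are branches at distinct points. Since $c$ has at most two fixed points, $cQ_n\ne Q_n$ for some $n$. Replacing $c$ by $c^{-1}$ if necessary, we get $cQ_n\subsetneq Q_n$. This contradicts Lemma~\ref{lem:shift}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Following a path from $x$ to $x'$, we cover $\LL(x,x')$ by finitely many translates of $\KK$. So each $\LL(x,x')$ is finite.

A set $V\ne\emptyset,G$ equals $V(Q)$ for at most two branches $Q$. Indeed, three such branches could be ordered as $Q_1\subsetneq Q_2\subsetneq Q_3$. By Lemma~\ref{lem:branch}(3) and the connectedness of $Z$, the open set $W=\operatorname{int}Q_3\setminus\ol{Q_1}$ would be non-empty. Then $V(W)$ would be a non-empty subset of $V(Q_3)\setminus V(Q_1)$.

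Let $Q$ be a branch containing a cut point. Both $Q$ and its complement have non-empty interior, so $V(Q)\ne\emptyset,G$. By Lemma~\ref{lem:fat}, $V(x^{-1}Q)\in\KK$ for infinitely many $x$, and there are only finitely many possibilities for $x^{-1}Q$. Hence such branches form finitely many orbits, and each has infinite stabilizer. As cut points are dense, there are at least two such branches at every cut point. In particular there are finitely many orbits of cut points.

(1) Pick elements $x_1,x_2,x_1',x_2'$ in $V(U_u),V(U_u'),V(U_{u'}),V(U_{u'}')$ respectively. If $p\in I(u,u')$, then Lemma~\ref{lem:fat}(1) shows that $V(Q(p,u))\in\LL(x_i,x_j')$ for some $i,j$. So $I(u,u')$ is finite. A string is obtained by induction on its cardinality, using Lemma~\ref{lem:branch}(4).

(2) Let $Q=Q(u,u')$, and let $Q'$ be another branch at $u$ containing a cut point. Choose elements $c,c'$ of infinite order that stabilize $Q,Q'$ respectively. Both fix $u$. Suppose that $c$ has a second fixed point $u^*$. By Fact~\ref{fact:conv}(3), so does $c'$, and it is the same point. Iterating $c^{\pm1}$ on $Q$ and $(c')^{\pm1}$ on $Q'$ gives $u^*\in\ol Q\cap\ol{Q'}=\{u\}$, which is absurd. So $c$ is parabolic. Finally, $u'$, $cu'$ and $c^{-1}u'$ all lie in $Q$.
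\end{proof}

\section{Pushing separations to infinity}\label{sec:push}

We now prove Theorem~\ref{thm:fg}. Its assertions on cut points are contained in Proposition~\ref{prop:cut}, so only local connectivity remains. It is a consequence of the next statement.

\begin{proposition}\label{prop:lc}
Assume (a) or (b). Let $\xi\in Z$ and $r>0$, and put $B=\{z\in Z:\delta(z,\xi)\le r\}$. There is $r'>0$ with the following property. Whenever $B=A\sqcup A'$ with $A,A'$ closed and $\xi\in A$, no point of $A'$ is at distance less than $r'$ from $\xi$.
\end{proposition}

Indeed, components and quasi-components of the compact space $B$ coincide. So the component of $\xi$ in $B$ is a neighbourhood of $\xi$ in $Z$. Every point thus has arbitrarily small connected neighbourhoods, and $Z$ is locally connected.

\subsection{A finite list of pairs}\label{sec:data}

Choose distinct points $a_1,a_2\in Z$, taking them to be cut points if $Z$ has any. Put
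\[
F=\{a_1,a_2\}\cup S\{a_1,a_2\},\qquad \eps_0=\tfrac12\delta(a_1,a_2).
\]
We define a finite symmetric set $E$ of inseparable pairs, a finite set $\CC$ of parabolic elements, and a number $\eps\in(0,\lambda\eps_0]$.

If $Z$ has no cut point, let $E$ consist of all pairs of distinct points of $F$, let $\CC=\emptyset$, and let $\eps=\lambda\eps_0$.

Otherwise, choose a string between any two distinct points of $F$. Let $E_0$ be the set of pairs of consecutive points in these strings, taken in both orders. For each $(u,u')\in E_0$, choose $c$ as in Proposition~\ref{prop:cut}(2), and let $\CC$ be the set of these elements. For $e\in\{c,c^{-1}\}$, choose a string $\Pi(u,u',e)$ from $u'$ to $eu'$. It does not contain $u$. Let $E$ consist of $E_0$ and of the pairs of consecutive points in these new strings, again in both orders. Since $e$ is continuous and fixes $u$, we can take $\eps\le\lambda\eps_0$ so small that, for all these $u,u',e$ and all $w\in\ol G$,
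\begin{equation}\label{eq:eps}
\delta(w,u)<\eps\quad\Longrightarrow\quad
\delta\big(\{w,e^{-1}w\},\,\Pi(u,u',e)\big)\ge\eps .
\end{equation}

In both cases, let $P$ be the finite set of points that occur in $E$. It contains $F$ and the fixed points of the elements of $\CC$. In the second case all its points are parabolic. Define
\[
\omega(n)=\sup\big\{\delta(y,ya):\ |y|\ge n,\ a\in P,\ a\text{ is parabolic or }\delta(a,y^{-1})\ge\eps\big\}.
\]
By \eqref{eq:near} and Proposition~\ref{prop:null}, $\omega(n)\to0$ as $n\to\infty$.

\subsection{Detours}

\begin{definition}
A \emph{comb} from $a$ to $b$ is a subset of $G$ obtained as follows. Take the vertices of a line from $a$ to $b$. For each vertex $g$ of the line and each $c\in\CC$, add one of the two sets $\{gc^k:k\ge0\}$ and $\{gc^{-k}:k\ge0\}$. The added sets are the \emph{teeth} of the comb.
\end{definition}

A left translate of a comb is a comb. If $\CC=\emptyset$, a comb is simply a line. For $N\subset G$, put
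\[
N^+=N\cup\{g:\ gc^k\in N\text{ and }gc^{-l}\in N\text{ for some }c\in\CC\text{ and }k,l\ge0\}.
\]
A line that avoids $N^+$ extends to a comb that avoids $N$. If $N$ is finite then so is $N^+$, because the elements of $\CC$ have infinite order.

\begin{lemma}\label{lem:comb}
Suppose that $N\subset G$ accumulates only at $z$, and that $a,b\in Z\setminus\{z\}$ are not separated by $z$. Then there is a comb $H$ from $a$ to $b$ with $H\cap N=\emptyset$ and $z\notin\ol H$.
\end{lemma}

\begin{proof}
Add to $N$ all $g$ such that $gc^+=z$ for some $c\in\CC$. By Proposition~\ref{prop:null}, the enlarged set still accumulates only at $z$.

We claim that the same is true of $N^+$. Otherwise there are $c\in\CC$ and a sequence $g_j\to\zeta\in Z\setminus\{z\}$ with $g_jc^{k_j},g_jc^{-l_j}\in N$ for some $k_j,l_j\ge0$. Both of these elements send $c^+$ to $g_jc^+$, which tends to $\zeta$ by Proposition~\ref{prop:null}. On the other hand, $hc^+\to z$ as $h$ goes to infinity in $N$. So the elements $g_jc^{k_j},g_jc^{-l_j}$ range over a finite set $N_0$. Then all $g_j$ lie in the finite set $N_0^+$, a contradiction.

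By Lemma~\ref{lem:lines}(3), some line $(g_n)$ from $a$ to $b$ avoids $N^+$. Extend it to a comb $H$ avoiding $N$. The line itself does not accumulate at $z$. Suppose that a sequence $g_{n_j}c^{k_j}$ in the teeth tends to $z$, with $c\in\CC$ fixed. By Proposition~\ref{prop:null}, $g_{n_j}c^+\to z$. If $(n_j)$ is bounded, then $g_nc^+=z$ for some $n$, which is impossible as $g_n\notin N$. If it is unbounded, a subsequence of $g_{n_j}c^+$ tends to $a$ or to $b$, which is again impossible.
\end{proof}

The next lemma provides detours that lie strictly farther from the origin. It plays the role of the condition $(\ddagger)$ of \cite{BM}.

\begin{lemma}\label{lem:detour}
There are constants $R_1$ and $C_1$ with the following property. Let $(a,b)\in E$, and let $x\in G$ satisfy $|x|\ge R_1$ and $\delta(x^{-1},\{a,b\})\ge\eps$. Then there is a comb from $xa$ to $xb$ all of whose elements $y$ satisfy
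\[
|y|>|x|\qquad\text{and}\qquad \delta(x,y)\le C_1\big(\Phi(|x|)-\Phi(|y|)\big).
\]
\end{lemma}

\begin{proof}
As $E$ is finite, we may fix $(a,b)$. Let $K=\{z\in Z:\delta(z,\{a,b\})\ge\eps\}$. For $z\in K$, the set
\[
N_z=\big\{h\in G:\ |h|\le2R\big(\tfrac12\delta(h,z)\big)\big\}
\]
accumulates only at $z$. The pair $(a,b)$ is inseparable, so Lemma~\ref{lem:comb} gives a comb $H_z$ from $a$ to $b$ that avoids $N_z$, with $\eta_z:=\tfrac12\delta(z,H_z)>0$.

Suppose that $\delta(x^{-1},z)<\eta_z$. Every $h\in H_z$ then satisfies
\[
\delta(h,x^{-1})\ge\tfrac12\delta(h,z)\ge\eta_z .
\]
Since $h\notin N_z$, \eqref{eq:height} gives $|xh|>|x|$. By \eqref{eq:drift}, the comb $xH_z$ has the required properties, with the constant $C(\eta_z)$.

Cover the compact set $K$ by finitely many open balls of $\ol G$ with centre $z\in K$ and radius $\eta_z$. Outside their union, only finitely many elements of $G$ are at distance at least $\eps$ from $\{a,b\}$, since an accumulation point of such elements would lie in $K$. Take $R_1$ larger than the word lengths of these elements, and $C_1$ at least as large as the finitely many constants $C(\eta_z)$.
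\end{proof}

\subsection{Propagation of a separation}

Let $\xi$, $r$ and $B$ be as in Proposition~\ref{prop:lc}. Choose $R_0\ge R_1$ such that
\begin{equation}\label{eq:R0}
2\omega(R_0)+C_1\Phi(R_0)<r/4 .
\end{equation}
Let $N=\{g:|g|\le R_0\}$. Choose $r'\in(0,r/8)$ so that the ball of radius $2r'$ about $\xi$ misses the finite set $N^+$. These choices involve no partition of $B$.

Now let $B=A\sqcup A'$ with $A,A'$ closed. We regard $A$ and $A'$ as two \emph{colours}. Call $y\in G$ \emph{admissible} if $|y|\ge R_0$ and $\delta(y,\xi)\le3r/4$. Suppose that $y$ is admissible, and that $a\in P$ is parabolic or satisfies $\delta(a,y^{-1})\ge\eps$. Then $ya\in B$ by \eqref{eq:R0}, so $ya$ has a colour.

\begin{definition}
An admissible element $y$ is \emph{split} if there is $(a,b)\in E$ such that $\delta(y^{-1},\{a,b\})\ge\eps$ and the points $ya,yb$ have different colours.
\end{definition}

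\begin{lemma}\label{lem:split}
Let $H$ be a comb between two points of $B$ of different colours. If all elements of $H$ are admissible, then one of them is split.
\end{lemma}

\begin{proof}
For each $y\in G$, choose $m(y)\in\{a_1,a_2\}$ with $\delta(m(y),y^{-1})\ge\eps_0$. Let $(y_n)$ be the line of $H$. The points $y_nm(y_n)$ have colours, and they converge to the two endpoints of the line as $n\to\pm\infty$. So there are consecutive vertices $y$ and $ys$ of the line such that $y\,m(y)$ and $ys\,m(ys)$ have different colours. Put $v=m(y)$ and $v'=s\,m(ys)$. These points belong to $F$, and
\[
\delta(v,y^{-1})\ge\eps,\qquad
\delta(v',y^{-1})\ge\lambda\,\delta\big(m(ys),(ys)^{-1}\big)\ge\eps .
\]
If $Z$ has no cut point, then $(v,v')\in E$ and $y$ is split.

Suppose that $Z$ has cut points. Then $y'a$ has a colour for all $y'\in H$ and $a\in P$. Following the chosen string from $v$ to $v'$, we find $(u,u')\in E_0$ such that $yu$ and $yu'$ have different colours. Assume that no element of $H$ is split. After exchanging $u$ and $u'$ if necessary, we have $\delta(y^{-1},u)<\eps$.

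Let $c\in\CC$ be the element chosen for $(u,u')$. For one of $e=c$ and $e=c^{-1}$, all the elements $t_k=ye^k$, $k\ge0$, lie in $H$. Note that $t_ku=yu$. We show by induction on $k$ that
\begin{equation}\label{eq:slide}
\delta(t_k^{-1},u)<\eps,\qquad\text{and $t_ku'$ and $yu$ have different colours.}
\end{equation}
This holds for $k=0$. Assume it for $k$.

By \eqref{eq:eps}, all points of $\Pi(u,u',e)$ are at distance at least $\eps$ from $t_k^{-1}$. As $t_k$ is not split, their images under $t_k$ have a single colour. In particular $t_{k+1}u'$ has the colour of $t_ku'$, which differs from the colour of $yu=t_{k+1}u$.

By \eqref{eq:eps} again, $t_{k+1}^{-1}=e^{-1}t_k^{-1}$ is at distance at least $\eps$ from $u'$. Since $(u,u')\in E$ and $t_{k+1}$ is not split, we must have $\delta(t_{k+1}^{-1},u)<\eps$. This proves \eqref{eq:slide} for $k+1$.

But $e$ is parabolic with fixed point $u$, so $t_ku'\to yu$. As $A$ and $A'$ are closed, this contradicts \eqref{eq:slide}.
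\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lc}]
Suppose that $\xi\in A$, and that $\xi'\in A'$ satisfies $\delta(\xi,\xi')<r'$. By Lemma~\ref{lem:lines}(1), there is a line from $\xi$ to $\xi'$ within distance $2r'$ of $\xi$. It avoids $N^+$, so it extends to a comb that avoids $N$. If $gc^k$ belongs to a tooth attached at $g$, then
\[
\delta(gc^k,g)\le\delta(gc^k,gc^+)+\delta(gc^+,g)\le2\omega(R_0).
\]
So the comb lies within $r/2$ of $\xi$, and all its elements are admissible. By Lemma~\ref{lem:split}, there is a split element $x_0$ with $\delta(x_0,\xi)\le r/2$.

We construct split elements $x_1,x_2,\dots$ such that $|x_0|<|x_1|<|x_2|<\cdots$ and
\begin{equation}\label{eq:total}
\delta(x_0,x_j)\le C_1\big(\Phi(|x_0|)-\Phi(|x_j|)\big).
\end{equation}
Given $x_j$, let $(a,b)\in E$ be a pair showing that it is split. Take the comb from $x_ja$ to $x_jb$ provided by Lemma~\ref{lem:detour}. Each of its elements $y$ satisfies $|y|>|x_j|$ and, by \eqref{eq:total} and \eqref{eq:R0},
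\[
\delta(x_0,y)\le C_1\big(\Phi(|x_0|)-\Phi(|y|)\big)<r/4 .
\]
So all its elements are admissible. By Lemma~\ref{lem:split} one of them is split, and we call it $x_{j+1}$.

Each $x_j$ is within $\omega(|x_j|)$ of both $A$ and $A'$, and $\omega(|x_j|)\to0$. This is impossible for disjoint compact sets.
\end{proof}

This completes the proof of Theorem~\ref{thm:fg}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We need two results of Bowditch. A \emph{dendrite} is a Peano continuum that contains no simple closed curve.

\begin{theorem}[\cite{Bo1}, see also \cite{Bo2}]\label{thm:dendrite}
Let $M$ be a continuum. Write $a\sim b$ if $I(a,b)$ contains no dense chain. Then $\sim$ is an equivalence relation, and $M/\!\sim$ is a dendrite, possibly reduced to a point.
\end{theorem}

For a subgroup $H$ of $G$, let $e(G,H)$ be the number of ends of the quotient of the Cayley graph by $H$. The main theorem of \cite{Bo2} imposes a separation condition on the loxodromic two-ended subgroups with $e(G,H)>1$. We only use the case in which there are no such subgroups.

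\begin{theorem}[\cite{Bo2}]\label{thm:bowditch}
Let $G$ be a one-ended finitely presented group with no infinite torsion subgroup, acting as a minimal convergence group on a continuum $M$ with more than one point. Suppose that no two-ended subgroup $H$ with $e(G,H)>1$ contains an element that is loxodromic on $M$. Then every cut point of $M$ is a parabolic fixed point.
\end{theorem}

The following lemma will allow us to check this hypothesis on the dendrite quotient of $Z$.

\begin{lemma}\label{lem:axis}
Let $g\in G$ be loxodromic on $Z$, with $e(G,\langle g\rangle)>1$. Then $(g^-,g^+)$ is an inseparable pair.
\end{lemma}

\begin{proof}
There is a $g$-invariant set $V\subset G$ whose boundary edges form finitely many $\langle g\rangle$-orbits, and such that $V$ and $G\setminus V$ each contain infinitely many $\langle g\rangle$-orbits. The boundary edges accumulate only at $g^+$ and $g^-$. By Lemma~\ref{lem:lines}(2), the closures of $V$ and $G\setminus V$ induce a partition
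\[
Z\setminus\{g^+,g^-\}=W_1\sqcup W_2
\]
into $g$-invariant open sets. By Fact~\ref{fact:conv}(2), some compact subset of $\ol G\setminus\{g^+,g^-\}$ meets every $\langle g\rangle$-orbit in that space. It contains infinitely many points of $V$ and of $G\setminus V$, so $W_1$ and $W_2$ are non-empty.

Take $w\in W_i$, and let $L_i$ be its component in the compact set $W_i\cup\{g^+,g^-\}$. If $L_i$ contained neither $g^+$ nor $g^-$, it would lie in an open and closed subset of this compact set missing both points. That subset would be open and closed in $Z$, which is impossible. So $L_i$ contains a fixed point of $g$, and is therefore $g$-invariant. It then contains the orbit of $w$, and hence both $g^+$ and $g^-$.

The continua $L_1$ and $L_2$ join $g^-$ to $g^+$ and have no other common point. So no point separates $g^-$ from $g^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
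By Theorem~\ref{thm:fg}, it suffices to show that $Z$ has no dense chain. Suppose that it has one. Then the dendrite $D=Z/\!\sim$ of Theorem~\ref{thm:dendrite} has more than one point. The projection $\pi:Z\to D$ is equivariant, so $G$ acts on $D$ as a minimal convergence group.

Let $H$ be a two-ended subgroup containing an element $g$ that is loxodromic on $D$. Then $\pi(g^+)\ne\pi(g^-)$. So $g$ is loxodromic on $Z$ and $I(g^-,g^+)\ne\emptyset$. By Lemma~\ref{lem:axis}, $e(G,\langle g\rangle)\le1$. As $\langle g\rangle$ has finite index in $H$, we get $e(G,H)\le1$.

Theorem~\ref{thm:bowditch} now says that every cut point of $D$ is a parabolic fixed point, so there are only countably many. But $D$ contains an arc, and every interior point of an arc in a dendrite is a cut point. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
The hypothesis forces $\rho$ to have finite kernel, and $\rho(G)$ is virtually torsion-free by Selberg's lemma. Hence $G$ has no infinite torsion subgroup.

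Give $\mathbb{RP}^{d-1}$ the distance defined by the sine of the angle. By \cite[Lemma~A.4]{BPS}, whenever $U(A)$ and $U(AA')$ are defined, their distance is at most $\|A'\|\,\|A'^{-1}\|\,\sigma_2(A)/\sigma_1(A)$. The point $U(\rho(g))$ is defined for all but finitely many $g$; choose it arbitrarily for the others. The map $g\mapsto U(\rho(g))$ is then Lipschitz for the Floyd distance given by $f(n)=(n+1)^{-1-\tau}$. It extends continuously to $\ol G$, and maps $Z$ onto the limit set. By Theorem~\ref{thm:main}, the limit set is a metrizable continuous image of a Peano continuum, and so is itself a Peano continuum.
\end{proof}

\end{document}
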